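\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\POm}{\mathrm{P}\Omega}

\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}

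\begin{document}
\title{Primitive non-degenerate solutions of the Yang-Baxter
equation\thanks{2020 MSC: Primary 16T25, 20B15, 20D40. Keywords:
Yang-Baxter equation, set-theoretic solution, primitive group, skew
brace.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite non-degenerate set-theoretic solution $(X,r)$ of the
Yang-Baxter equation determines a left and a right permutation group
on $X$. Ced\'o, Jespers and Okni\'nski proved that if $r$ is
involutive and these groups are primitive, then $|X|$ is prime. We
remove the assumption that $r$ is involutive and classify all
solutions for which both groups are primitive. They are affine over a
finite field. Apart from solutions of prime cardinality there is
exactly one family, which involves a field automorphism. The
cardinalities that occur are the prime powers not of the form $2^n$
with $n$ prime. When $|X|$ is a prime power, we also classify the
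solutions for which just one of the two groups is primitive.
\end{abstract}

\section{Introduction}

The Yang-Baxter equation is the relation
$$R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$$
for a linear automorphism $R$ of the tensor square of a vector space.
Drinfeld \cite{Dr} proposed to look at those $R$ that come from a
bijection
$$r\colon X\times X\rightarrow X\times X,\qquad
r(x,y)=(\lambda_x(y),\rho_y(x)),$$
where $X$ is a basis. Such a set-theoretic solution is called
non-degenerate if all the maps $\lambda_x$ and $\rho_x$ are
permutations of $X$, and involutive if $r^2=\id$. Group-theoretic
methods for involutive solutions go back to \cite{ESS,GIVdB}, and they
were extended to all non-degenerate solutions in \cite{LYZ,So}. The
corresponding algebraic structures are the braces of Rump \cite{R} and
the skew braces of Guarnieri and Vendramin \cite{GV}.

A non-degenerate solution has two permutation groups,
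$\mathcal{G}_\lambda=\langle\lambda_x\mid x\in X\rangle$ and
$\mathcal{G}_\rho=\langle\rho_x\mid x\in X\rangle$, which are
conjugate in $\Sym_X$ if $r$ is involutive. Answering a question of
Ballester-Bolinches, Ced\'o, Jespers and Okni\'nski \cite{CJO} showed
that a finite involutive solution with $\mathcal{G}_\lambda$ primitive
has the form $r(x,y)=(y+1,x-1)$ on a field of prime order. Later work
on involutive solutions deals with simple solutions \cite{CO1}, with
solutions of square-free cardinality \cite{CO2} and with Frobenius
groups \cite{KR}.

Less is known when $r$ is not involutive. Etingof, Guralnick and
Soloviev \cite{EGS} classified the indecomposable solutions of prime
cardinality, and simple quandles and racks are described in
\cite{J,AnG}. Simplicity of general solutions is studied by Castelli,
Mazzotta and Stefanelli \cite{CMS} and by Colazzo, Jespers, Kubat and
Van Antwerpen \cite{CJKV}. The last paper is the closest to ours,
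because a solution with $\mathcal{G}_\lambda$ primitive is simple. It
characterizes the simple solutions by conditions on a skew brace $B$
and lists them when $B^{(3)}=0$, leaving the other case open. One new
difficulty is that the permutation groups need not be solvable. Even
the quandles with a primitive group lead to questions on finite simple
groups, see \cite{CS}.

In this paper we classify all finite non-degenerate solutions for
which $\mathcal{G}_\lambda$ and $\mathcal{G}_\rho$ are primitive
(Theorem~\ref{main}). For involutive solutions this is exactly the
hypothesis of \cite{CJO}, and we use the theorem of \cite{CJO} to
settle that case. In general $|X|$ need not be prime, but it is a
prime power and $r$ is affine. The solutions of composite cardinality
form one explicit family, and we count them up to isomorphism. If
$|X|$ is assumed to be a prime power, for instance if
$\mathcal{G}_\lambda$ is solvable, we obtain a complete list from the
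primitivity of $\mathcal{G}_\lambda$ alone (Theorem~\ref{affine}).
Without that assumption both conditions are needed, and neither can be
weakened to quasiprimitivity (Example~\ref{sharp}).

Section~\ref{prelim} translates the problem into one about a primitive
group whose point stabilizers have non-trivial center.
Section~\ref{ppower} treats prime power cardinality and does not use
the classification of finite simple groups. The consequences of that
classification that we need are derived in Section~\ref{simple}, and
the main theorem is proved in Section~\ref{primit}.

\section{Preliminaries}\label{prelim}

\noindent{\bf Convention.} From now on, a solution is a bijective
non-degenerate set-theoretic solution $(X,r)$ of the Yang-Baxter
equation with $1<|X|<\infty$. It need not be involutive.
\bigskip

A skew brace is a set $B$ with two group operations $+$ and $\circ$,
neither assumed commutative, such that $a\circ(b+c)=a\circ b-a+a\circ
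c$. The maps $\lambda_a(b)=-a+a\circ b$ and $\mu_a(b)=a\circ b-a$
define actions of $(B,\circ)$ on $(B,+)$ by automorphisms, and
$$r_B(a,b)=(\lambda_a(b),\mu^{-1}_{\lambda_a(b)}(a))$$
is bijective, non-degenerate and satisfies the Yang-Baxter equation.
Skew braces are equivalent to bijective $1$-cocycles. See \cite{GV}.

Let $(X,r)$ be a solution. Define permutations $z_x$ and $\mu_x$ of
$X$ by $z_y^{-1}(x)=\lambda_y\rho_{\lambda_x^{-1}(y)}(x)$ and
$\mu_x=z_x\lambda_x$. Then
\begin{equation}\label{formula}
r(x,y)=(\lambda_x(y),\mu_{\lambda_x(y)}^{-1}(x)),
\end{equation}
and $r$ is involutive if and only if $z_x=\id$ for all $x$.

The following facts come from \cite{LYZ,So}. A convenient reference is
\cite[Section~2]{CJKV}, where $z_x^{-1}$ is denoted by $\sigma_x$. The
structure group $G=G(X,r)$ is a skew brace, and the image of $X$
generates both $(G,+)$ and $(G,\circ)$. The defining relations of
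$(G,+)$ are $x+y-x=z_x(y)$. The maps $x\mapsto\lambda_x$ and $x\mapsto
z_x$ extend to homomorphisms $\lambda\colon(G,\circ)\rightarrow\Sym_X$
and $z\colon(G,+)\rightarrow\Sym_X$, the first of which induces the
lambda map of $G$, and $\lambda_az_b\lambda_a^{-1}=z_{\lambda_a(b)}$.
Hence $a\mapsto\mu_a=z_a\lambda_a$ is a homomorphism on $(G,\circ)$,
and
\begin{equation}\label{action}
\mu_az_b\lambda_a^{-1}=z_{a\circ b},\quad\mbox{for all }a,b\in G.
\end{equation}
Moreover, $\mathfrak{q}(x)=\lambda_x^{-1}(x)$ is a permutation of $X$
and $\mu_x=\mathfrak{q}\rho_x^{-1}\mathfrak{q}^{-1}$ (see the proof of
\cite[Lemma~2.1]{CJKV}).

We fix the notation
$$M=\mathcal{G}_\lambda,\quad M^*=\langle\mu_x\mid x\in X\rangle,\quad
L=\langle z_x\mid x\in X\rangle,\quad W=LM=LM^*.$$
Thus $M^*$ is conjugate to $\mathcal{G}_\rho$ in $\Sym_X$, and
\begin{equation}\label{equiv}
wz_xw^{-1}=z_{w(x)},\quad\mbox{for all }w\in W\mbox{ and }x\in X.
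\end{equation}

\begin{definition}
A solution is left primitive if $\mathcal{G}_\lambda$ is primitive on
$X$, right primitive if $\mathcal{G}_\rho$ (equivalently, $M^*$) is
primitive on $X$, and primitive if it is both.
\end{definition}

If $r$ is involutive then $M=M^*$, so all three notions agree with the
one used in \cite{CJO}.

\begin{theorem}[{\cite[Theorem~3.1]{CJO}}]\label{CJO}
A primitive involutive solution is isomorphic to $r(x,y)=(y+1,x-1)$ on
$\F_p$, for some prime $p$.
\end{theorem}

\begin{remark}\label{standard}
{\rm We use the following facts on a finite primitive group $H$, see
\cite[Chapter~4]{DM}. Every non-trivial normal subgroup of $H$ is
transitive. Either $H$ has prime order, or a point stabilizer fixes
only one point. There are at most two minimal normal subgroups, and if
there are two then both are regular and non-abelian. If $H$ has a
non-trivial solvable normal subgroup, then its degree is a prime power
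and $H=V\rtimes H_0$, with $V$ elementary abelian and regular and
$H_0$ irreducible on $V$. If $H$ has a regular normal subgroup $R^j$,
with $R$ non-abelian simple, then $R$ is a section of a point
stabilizer.

We also use Scott's lemma: if $T$ is non-abelian simple, a subgroup of
$T^k$ that projects onto every factor is a direct product of full
diagonal subgroups, called strips, whose supports partition the set of
factors.}
\end{remark}

The proof of the next lemma follows Joyce's analysis of simple
quandles \cite{J}.

\begin{lemma}\label{W}
Let $(X,r)$ be a left primitive solution that is not isomorphic to one
of the form $r(x,y)=(y+1,x+b)$ on $\F_p$. Then $z_x\neq\id$ and
$z_x(x)=x$ for all $x\in X$, the map $x\mapsto z_x$ is injective, and
$W_x=C_W(z_x)$. Furthermore, $W$ has a unique minimal normal subgroup
$N$, $L=N\langle z_x\rangle$, $N=[L,L]$, and $L/N$ is central in
$W/N$.
\end{lemma}
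\begin{proof}
The group $W$ is primitive, so the $z_x$ are conjugate by
(\ref{equiv}). By Theorem~\ref{CJO} they are non-trivial. Suppose that
$W$ has prime order. Then all $z_x$ are equal to one cycle of length
$|X|$. Since $z_x(x)=x+x-x=x$ in $G$, all elements of $X$ have the
same image in $G$. Hence $\lambda_x$ and $\mu_x$ do not depend on $x$,
and $r$ has the excluded form.

Therefore $W_x$ fixes only $x$. As $z_x$ centralizes $W_x$, we get
$z_x(x)=x$. In particular $x\mapsto z_x$ is not constant. Its fibers
are blocks, so it is injective, and $W_x=C_W(z_x)$.

Let $N\subseteq L$ be a minimal normal subgroup of $W$. It is
transitive, so the $z_x$ are conjugate under $N$. Thus $L=N\langle
z_x\rangle$ and $L/N$ is central in $W/N$. Since $L$ is transitive and
not regular, it is not abelian, and so $[L,L]=N$. A second minimal
normal subgroup would be non-abelian, hence it would meet $L$
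trivially because $L/N$ is cyclic. It would then centralize $z_x$ and
fix $x$, which is impossible.
\end{proof}

The degree map, given by $x\mapsto 1$ for $x\in X$, is a homomorphism
$G\rightarrow\Z$ for both operations. Let $D$ be its kernel. The
analogous ideal of the permutation skew brace is the main tool of
\cite{CJKV}. Put
$$\Gamma=\{(\lambda_a,\mu_a)\mid a\in D\}\leq M\times M^*,$$
and let $M_0$ and $M_0^*$ be the two projections of $\Gamma$. Note
that $\Gamma$ is normalized by every $(\lambda_x,\mu_x)$ and contains
every $(\lambda_x\lambda_y^{-1},\mu_x\mu_y^{-1})$. So $M_0$ and
$M_0^*$ are normal in $M$ and $M^*$ respectively, with cyclic
quotients.

\begin{lemma}\label{D}
Let $(X,r)$ be as in Lemma~\ref{W}. Then $D$ is finite and is the
commutator subgroup of $(G,+)$. The map $z$ sends $D$ onto $N$, and
the kernel $Z$ of $z|_D$ is central in $(G,+)$. For every integer $j$,
the rule $(m,m^*)\cdot w=m^*wm^{-1}$ defines a transitive action of
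$\Gamma$ on $Nz_x^j$.
\end{lemma}
\begin{proof}
As $L$ is transitive, the generators of $(G,+)$ are conjugate. Hence
the abelianization of $(G,+)$ is cyclic, $D$ is the commutator
subgroup and $z(D)=[L,L]=N$. The kernel of $z$ is central and of
finite index, so $D$ is finite by Schur's theorem. If $b\in G$ has
degree $j$, then $D\circ b=D+b$ is mapped by $z$ onto $Nz_x^j$. The
last assertion now follows from (\ref{action}).
\end{proof}

For the converse direction we use a version of the standard
construction of skew braces from bijective cocycles.

\begin{lemma}\label{construct}
Let $N$ be a normal subgroup of a finite group $H$, and let
$\Gamma\leq N\times N$ be such that $(m,m^*)\mapsto m^*m^{-1}$ is a
bijection $\Gamma\rightarrow N$. Let $g,g^*\in H$ be commuting
elements such that $(g,g^*)$ normalizes $\Gamma$. Put $z=g^*g^{-1}$,
assume that $[N,z]=N\neq 1$, and let $X$ be the set of $N$-conjugates
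of $z$. For each $x\in X$ there is a unique
$(g_x,g_x^*)\in\Gamma(g,g^*)$ with $g_x^*g_x^{-1}=x$. There is a
solution on $X$ for which $\lambda_x$ and $\mu_x$ are the conjugations
by $g_x$ and $g_x^*$. The pairs $(g_x,g_x^*)$ generate
$\Gamma\langle(g,g^*)\rangle$.
\end{lemma}
\begin{proof}
Let $B=\{(w,n)\in H\times\Z\mid w\in Nz^n\}$. Form $\Gamma\rtimes\Z$,
where $1$ acts as $(g,g^*)$, and let $((m,m^*),n)$ act on $B$ as
conjugation by $mg^n$. The map
$$((m,m^*),n)\mapsto\bigl(m^*(g^*)^n(mg^n)^{-1},n\bigr)$$
is a $1$-cocycle $\Gamma\rtimes\Z\rightarrow B$. It is bijective
because $\Gamma(g,g^*)^n=(g,g^*)^n\Gamma$ and $(g^*)^nNg^{-n}=Nz^n$.
So $B$ is the additive group of a skew brace, in which
$\lambda_{(x,1)}$ and $\mu_{(x,1)}$ are the conjugations by $g_x$ and
$g_x^*$. These preserve $X\times\{1\}$, hence $r_B$ restricts to a
solution $r$ on this set. The inclusion extends to a homomorphism of
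skew braces $G(X,r)\rightarrow B$ (see \cite{SV}), which is surjective
since $[N,z]=N$. Thus $X\times\{1\}$ generates $(B,\circ)$, and the
last assertion follows.
\end{proof}

\section{Solutions of prime power cardinality}\label{ppower}

We identify an element of a field with the map of multiplication by
that element.

\begin{example}\label{twisted}
{\rm Let $F=\F_p(s)$ be a finite field and let $\varphi\neq\id$ be an
automorphism of $F$. Let $\kappa\in F$ be such that its norm
$\mathrm{N}_\varphi(\kappa)$ to the fixed field of $\varphi$ is
neither $0$ nor $1$. Put
$$t=\varphi(s)s^{-1},\qquad\theta(x)=\kappa\varphi(x),\qquad
\beta=(\theta-t)^{-1}(1-t).$$
Here $t\neq 1$. The additive maps $\theta-1$ and $\theta-t$ are
bijective, since a non-zero element in either kernel would give
$\mathrm{N}_\varphi(\kappa)=1$. Define $r=r_{s,\varphi,\kappa}$ on $F$
by
$$r(x,y)=\bigl(u,\ \varphi(s)^{-1}(x-\theta\beta(u))\bigr),
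\quad\mbox{where }u=sy+\beta(x).$$

To see that this is a solution, apply Lemma~\ref{construct} to the
affine group of $F$, with $N$ the group of translations,
$\Gamma=\{(v,\theta(v))\mid v\in F\}$, $g=s$ and $g^*=\varphi(s)$.
Identify the conjugate $y\mapsto ty+(1-t)x$ of $z=t$ with its fixed
point $x$. We obtain $\lambda_x(y)=sy+\beta(x)$ and
$\mu_x(y)=\varphi(s)y+\theta\beta(x)$, and (\ref{formula}) gives $r$.
The groups $M=F\rtimes\langle s\rangle$ and
$M^*=F\rtimes\langle\varphi(s)\rangle$ are primitive, so $(F,r)$ is a
primitive solution.

For instance, $F=\F_3(i)$ with $i^2=-1$, $s=i$ and $\kappa=1+i$ give
$$r(x,y)=\bigl(x-(1+i)x^3+iy,\ y-(1+i)y^3-ix\bigr).$$
This is the reduction modulo $3$ of the quaternionic `Budapest switch'
of \cite{BF}. Linear solutions with non-commuting coefficients are
also studied in \cite{So,FT}.}
\end{example}

In prime cardinality the next result is covered by \cite{EGS}. The
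solutions of type (III) with $c=0$ are the well-known Alexander
biquandles.

\begin{theorem}\label{affine}
Let $F$ be a field with $q=p^n$ elements. Up to isomorphism, the left
primitive solutions of cardinality $q$ are the following solutions on
$F$.
\begin{enumerate}[{\rm (I)}]
\item $q=p$ and $r(x,y)=(y+1,\ x+b)$, where $b\in F$.
\item $q=p$ and $r(x,y)=(y+1,\ w(x-1)+(1-w)y)$, where $w\neq 0,1$.
\item $r(x,y)=(s(y+c)+(1-sw)x,\ wx-c)$, where $s,w,c\in F$,
$F=\F_p(s)$ and $sw\neq 0,1$.
\item $r=r_{s,\varphi,\kappa}$, as in Example~\ref{twisted}.
\end{enumerate}
\end{theorem}
\begin{proof}
Direct substitution shows that (I)--(III) are solutions. In each case
$M$ contains all translations and is irreducible on them, so it is
primitive. Type (IV) was treated above.

Let $(X,r)$ be left primitive of cardinality $q$ and not of type (I),
so that Lemmas~\ref{W} and~\ref{D} apply. By a theorem of Kazarin
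\cite{Ka}, a conjugacy class of prime power size in a finite group
generates a solvable subgroup. Hence $L$ is solvable. We may thus
identify $X$ with an $\F_p$-space $V$, and $N$ with its group of
translations, so that $W=V\rtimes W_0$ with $W_0$ irreducible. The
$z_x$ have a common linear part $t\neq 1$, which is central in $W_0$,
and
$$z_x(y)=ty+(1-t)x.$$
For $a\in D$, let $\bar a\in V$ be the vector of the translation
$z_a$.

We first show that $\Gamma\subseteq V\times V$. Let $D'$ be the
commutator subgroup of $(D,+)$. Clearly $D'\subseteq Z$. Since $(G,+)$
is generated by $D$ and any $x\in X$, and has commutator subgroup $D$,
the map $a\mapsto x+a-x-a$ induces a surjective endomorphism of the
finite group $D/D'$. This endomorphism is then injective, and it kills
$Z/D'$. So $Z=D'$. Therefore the commutator induces a biadditive map
$$[\ ,\ ]\colon V\times V\rightarrow Z$$
whose values generate $Z$. Conjugating by $x$ gives $[tv,tv']=[v,v']$.
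In particular $|D|$ is a power of $p$. The image of $M_0$ in $W_0$ is
a $p$-group normalized by $t$ and by the image of $M$. It is thus
normal in the irreducible group $W_0$, and hence trivial. So
$\lambda_a$ is a translation for every $a\in D$, say by $\tau(a)$, and
$\mu_a$ is the translation by $\tau(a)+\bar a$.

It follows that the $\lambda_x$ have a common linear part $s$, and
$W_0=\langle s,t\rangle$ is abelian. So $\F_p[s,t]$ is a field, and we
identify both this field and $V$ with $F$. The subgroup $\Gamma$ of
$F\times F$ is invariant under $(s,st)$.

Suppose that $M_0=1$. Then $\lambda_x$ does not depend on $x$ and $M$
is cyclic. Hence $q=p$, and we may assume that $\lambda_x(y)=y+1$. By
(\ref{formula}), $r$ is of type (II) with $w=t^{-1}$.

From now on $M_0\neq 1$. Then $M_0=V$ and $M=V\rtimes\langle
s\rangle$, so primitivity gives $F=\F_p(s)$. Let
$U=\{v\mid(0,v)\in\Gamma\}$, an $st$-invariant subgroup. The group
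$\Gamma$ defines an additive map $\theta\colon F\rightarrow F/U$ with
$\theta(sv)=st\,\theta(v)$. Its kernel is $s$-invariant, so $\theta$
is zero or injective.

We claim that $U=0$. Otherwise $\theta$ is not injective, so
$\theta=0$ and $\Gamma=F\times U$. Then
$\tau(Z)=\{v\mid(v,v)\in\Gamma\}=U$. For $a\in D$, the automorphism
$\lambda_a$ of $(G,+)$ agrees on $X$ with conjugation by any $b\in D$
such that $\bar b=\tau(a)$. Hence
$$\lambda_a(d)=[\tau(a),\bar d]+d,\quad\mbox{for all }a,d\in D.$$
In particular $a\circ c=a+c$ for $c\in Z$, and $\tau$ is additive on
$Z$. For $c\in Z$ and $d\in D$ we get
$$c\circ d=c+[\tau(c),\bar d]+d=d\circ c\circ[\tau(c),\bar d].$$
Applying the homomorphism $\tau\colon(D,\circ)\rightarrow V$ yields
$\tau([\tau(c),\bar d])=0$. So the $t$-invariant subgroup
$$\{v\in V\mid\tau([v,v'])=0\mbox{ for all }v'\in V\}$$
contains $U$, and hence it contains the $\F_p[t]$-submodule generated
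by $U$. This submodule is non-zero and invariant under $t$ and $st$,
so it equals $V$. Thus $\tau(Z)=0$, a contradiction. The claim
follows.

Hence $\Gamma$ is the graph of $\theta\colon F\rightarrow F$. By
Lemma~\ref{D}, $\theta-1$ is surjective, and so bijective. Write
$\lambda_x(y)=sy+\beta(x)+c_0$ with $\beta(0)=0$. Since
$\mu_x=z_x\lambda_x$ and
$(\lambda_x\lambda_y^{-1},\mu_x\mu_y^{-1})\in\Gamma$, taking for $y$
the origin of $V$ gives
\begin{equation}\label{beta}
(\theta-t)(\beta(x))=(1-t)x.
\end{equation}
If $\theta=0$, then $\beta=1-t^{-1}$, and (\ref{formula}) shows that
$r$ is of type (III) with $w=(st)^{-1}$ and $c=s^{-1}c_0$.

Assume that $\theta$ is bijective. As $\theta s\theta^{-1}=st$,
conjugation by $\theta$ induces an automorphism $\varphi$ of
$F=\F_p[s]$ with $\varphi(s)=st\neq s$. Thus
$\theta(v)=\kappa\varphi(v)$, where $\kappa=\theta(1)\neq 0$. Since
$\theta-1$ is injective, Hilbert's Theorem~90 gives
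$\mathrm{N}_\varphi(\kappa)\neq 1$. By (\ref{beta}), $\beta$ is as in
Example~\ref{twisted}. Finally,
$$(\theta-t)(s-1+\beta)=(\varphi(s)-1)(\theta-1)$$
is bijective, so $\lambda_x(x)=x$ for some $x$. Taking this point as
the origin does not change $s$, $t$ and $\theta$, and makes $c_0=0$.
Hence $r$ is of type (IV).
\end{proof}

\begin{lemma}\label{iso}
The solutions $r_{s,\varphi,\kappa}$ and $r_{s',\varphi',\kappa'}$ on
$F$ are isomorphic if and only if $\varphi'=\varphi$ and there is
$\psi\in\Aut(F)$ with $s'=\psi(s)$ and
$\mathrm{N}_\varphi(\kappa')=\psi(\mathrm{N}_\varphi(\kappa))$.
\end{lemma}
\begin{proof}
An isomorphism $f$ conjugates $\lambda_x$ to $\lambda'_{f(x)}$ and
$\mu_x$ to $\mu'_{f(x)}$. So it normalizes the group of translations,
and it is affine over $\F_p$, say with linear part $h$. Comparing
linear parts, and comparing the translations $\lambda_x\lambda_y^{-1}$
and $\mu_x\mu_y^{-1}$, we get $hsh^{-1}=s'$ and $h\theta
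h^{-1}=\theta'$. The first equality means that $h=a\psi$ with $0\neq
a\in F$, $\psi\in\Aut(F)$ and $\psi(s)=s'$. The second then means that
$\varphi'=\varphi$ and $\kappa'=a\varphi(a)^{-1}\psi(\kappa)$.
Conversely, every such $h$ is an isomorphism. The result follows from
Hilbert's Theorem~90.
\end{proof}

\section{Finite simple groups}\label{simple}

In this section $T$ is a finite non-abelian simple group, regarded as
a subgroup of $\Aut(T)$, and $\Mult(T)$ is its Schur multiplier. We
write $\pi(H)$ for the set of primes dividing $|H|$, and $v_\ell$ for
the $\ell$-adic valuation.

\begin{lemma}\label{arith}
Let $N=T^k$, so that $|\Out(N)|=|\Out(T)|^k\,k!$.
\begin{enumerate}[{\rm (i)}]
\item If $n>1$ is the index of a subgroup of $T$, then $n^k$ does not
divide $|\Out(N)|$.
\item There is a prime $\ell\in\pi(T)$ that does not divide
$|\Mult(T)|$ and satisfies $v_\ell(|\Out(N)|)<k/2$.
\item If $C\leq T$ and $|T:C|^2$ divides $|T||\Mult(T)|$, then
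$\pi(C)=\pi(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $v_\ell(k!)<k/(\ell-1)$ for every prime $\ell$. So if
$n^k$ divides $|\Out(N)|$, then $n$ divides $|\Out(T)|$. But
$n>|\Out(T)|$ by \cite[Lemma~2.7]{AG}. This proves (i).

For (ii) it suffices to find an odd $\ell\in\pi(T)$ dividing neither
$|\Out(T)|$ nor $|\Mult(T)|$. These orders are listed in \cite{Atlas}.
Take $\ell=5$ for the alternating and sporadic groups, and $\ell=p$
for $\PSL_2(p)$. For the other groups of Lie type over $\F_{p^f}$,
take a primitive prime divisor of $p^{ef}-1$, where $e$ is the largest
index of a cyclotomic factor in the order formula. By Zsigmondy's
theorem it exists unless $p^{ef}=2^6$, and then $5$ or $7$ will do.

The same lists show that $v_\ell(|\Mult(T)|)<v_\ell(|T|)$ for every
$\ell\in\pi(T)$, which gives (iii).
\end{proof}

If $T$ is an orthogonal group, a reflection is an automorphism of $T$
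induced by the reflection (the transvection, in characteristic $2$) in
a non-singular point of a natural module. We identify it with that
point. The group $\POm_8^+(q)$ has three natural modules
$V_1,V_2,V_3$, permuted by $\Aut(T)$, and a reflection of one of them
interchanges the other two \cite{Kl}. For $q$ even, $\Omega_{2m-1}(q)$
means $\Sp_{2m-2}(q)$.

\begin{lemma}\label{central}
Let $1\neq\zeta\in\Aut(T)$ be such that $\pi(C_T(\zeta))=\pi(T)$, and
let $Y$ be the set of $T$-conjugates of $\zeta$. Then one of the
following holds.
\begin{enumerate}[{\rm (a)}]
\item $T=A_n$ with $n\geq 8$, and $\zeta\in S_n$ moves fewer than
$n/2$ points.
\item $T=\Omega_{2m+1}(q)$ with $q$ odd and $m\geq 2$ even, $\zeta$ is
a reflection whose hyperplane has minus type, and $|Y|=q^m(q^m-1)/2$.
\item $T=\POm^+_{2m}(q)$ with $m\geq 4$ even, $\zeta$ is a reflection,
and $|Y|=q^{m-1}(q^m-1)/\gcd(2,q-1)$.
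\end{enumerate}
\end{lemma}
\begin{proof}
Put $C=C_T(\zeta)$, a proper subgroup of $T$. The proper subgroups
with $\pi(C)=\pi(T)$ were determined by Liebeck, Praeger and Saxl
\cite[Corollary~5 and Table~10.7]{LPS2}; the maximal ones are also
listed in \cite[Section~2]{BC}. Either $T$ is one of the twenty groups
considered below, or one of the following holds:
\begin{itemize}
\item $T=A_n$, $n\geq 8$, and $A_k\unlhd C\leq S_k\times S_{n-k}$,
where no prime lies in $(k,n]$;
\item $T=\Sp_{2m}(q)$ with $m,q$ even, and $\Omega^-_{2m}(q)\unlhd C$;
\item $T=\Omega_{2m+1}(q)$ with $m$ even, $q$ odd, and
$\Omega^-_{2m}(q)\unlhd C$;
\item $T=\POm^+_{2m}(q)$ with $m$ even, and $\Omega_{2m-1}(q)\unlhd
C$.
\end{itemize}
The entry $\PSp_2(q^2)<\PSp_4(q)$ of that table is the case $m=2$, up
to isomorphism. In the first case $k>n/2$ and $\zeta\in S_{n-k}$,
which gives (a). The centralizer in $\Aut(T)$ of the indicated normal
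subgroup of $C$ is trivial in the second case, and is generated by a
reflection in the last two (see \cite[Sections~4.1 and~4.8]{KL}). This
gives (b) and (c).

For the twenty remaining groups we use that $\zeta$ centralizes an
element $g\in T$ of order $\ell$, for any chosen $\ell\in\pi(T)$. The
centralizers below can be read from \cite{Atlas}, or from the maximal
tori for $L_6(2)$ and $\PSp_4(7)$. If $T$ is one of
$$L_6(2),\ U_3(3),\ U_5(2),\ \Sp_6(2),\ G_2(3),\ {}^2F_4(2)',$$
$$M_{11},\ M_{12},\ M_{24},\ HS,\ Co_2,\ Co_3$$
and $\ell=\max\pi(T)$, then $C_{\Aut(T)}(g)=\langle g\rangle$. So
$C=\langle g\rangle$, a contradiction. In the other eight cases
$C_T(g)$ is an $\ell$-group and $\ell$ does not divide $|\Out(T)|$.
Thus the order of $\zeta$ is prime to $\ell$, and the possibilities
are as follows.
$$\begin{array}{lccl}
T&\ell&C_{\Aut(T)}(g)&C\\ \hline
A_6&5&10&D_{10}\\
U_3(5)&7&21&7{:}3\\
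U_4(3)&7&28&U_3(3)\\
U_6(2)&11&33&U_5(2)\\
McL&11&22&M_{11}\\
U_4(2)\cong\Omega_5(3)&5&10&\Omega_4^-(3).2\\
\PSp_4(7)\cong\Omega_5(7)&5&50&\Omega_4^-(7).2\\
\Omega_8^+(2)&7&7\times S_3&G_2(2)\mbox{ or }\Sp_6(2)
\end{array}$$
Only the reflections in the last three rows satisfy $\pi(C)=\pi(T)$,
and they are included in (b) and (c).
\end{proof}

\begin{lemma}\label{factor}
Let $T,\zeta,Y$ be as in Lemma~\ref{central}. Let $A,A^*\leq\Aut(T)$
preserve $Y$ and act primitively on it by conjugation. Assume that
$|T|$ divides $|A||A^*|$, that $T\subseteq A^*A$, and that
$T\subseteq(\zeta^{-1}A^*\zeta)A$. Then $A$ or $A^*$ contains $T$.
\end{lemma}
\begin{proof}
In case (a), let $\zeta$ move $j$ points. Both groups are transitive
on the $j$-subsets of $\{1,\dots,n\}$, and $2\leq j<n/2$. By the
Livingstone-Wagner theorem they are transitive on $2$-subsets, and
hence primitive of degree $n$. As $n\geq 8$, there is a prime $\ell$
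with $n/2<\ell\leq n-3$. One of the two groups contains an
$\ell$-cycle, so it contains $A_n$ by Jordan's theorem. See \cite{DM}
for both theorems.

Consider cases (b) and (c), and suppose that neither group contains
$T$. Choose maximal subgroups $B\supseteq A$ of $AT$ and $B^*\supseteq
A^*$ of $A^*T$. They do not contain $T$ and they are primitive on $Y$.
So $AT$ is the product of two core-free maximal subgroups, namely $B$
and the stabilizer of a point of $Y$, and similarly for $A^*T$. By
\cite[Theorem~A, Tables~1--4]{LPS1}, each of $B,B^*$ is parabolic or
has one of the following types.
$$\begin{array}{ll}
\Omega_{2m+1}(q):&\PSp_6(q)\ (m=6),\quad F_4(q)\ (m=12);\\[3pt]
\POm^+_{2m}(q):&\GU_m(q),\quad\GL_m(q),\quad\Sp_2(q)\otimes\Sp_m(q),\\
&O_m^+(q^2)\ (q=2,4),\quad\Omega_9(q)\ (m=8),\\
&Co_1\ (m=12,\ q=2);\\[3pt]
\mbox{also, for }\POm_8^+(q):&\Omega_7(q),\quad
\Omega_8^-(q^{1/2}),\quad A_9\ (q=2),\\
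&\Omega_8^+(2)\ (q=3),\quad 2^6.A_8\ (q=3).
\end{array}$$
(The two factorizations added to these tables in \cite{GGS} do not
involve the stabilizer of a non-singular point.) Since $|Y|$ is not a
prime power, $B$ and $B^*$ have no non-trivial solvable normal
subgroup. This excludes the parabolic subgroups and the types
$\GU_m(q)$, $2^6.A_8$, and $\GL_m(q)$ with $q>3$.

Suppose that $T\neq\POm_8^+(q)$, and write $q=p^f$. Put $e=2m$ in case
(b) and $e=2m-2$ in case (c). A primitive prime divisor of $p^{ef}-1$
divides $|T|$. It divides neither $|\Out(T)|$ nor the order of a group
of any of the remaining types. This contradicts the assumption that
$|T|$ divides $|A||A^*|$.

So $T=\POm^+_8(q)$, and we may assume that $Y$ consists of points of
$V_1$. Four more types are not primitive on $Y$.
\begin{itemize}
\item Type $\Sp_2(q)\otimes\Sp_4(q)$ has a normal subgroup $\PSL_2(q)$
of order less than $|Y|$.
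\item A primitive group with socle $\PSL_2(q^2)^2$ has degree
$|\PSL_2(q^2)|$ or a square. For $q=2,4$ we have $|Y|=120,16320$. This
excludes type $O_4^+(q^2)$.
\item For type $\Omega_8^-(q^{1/2})$, a point stabilizer would meet
the socle in a group of order $q^3(q^3-1)(q-1)$. There is no such
maximal subgroup, by \cite[Tables~8.52 and~8.53]{BHR}.
\item No almost simple group with socle $\Omega_8^+(2)$ has a maximal
subgroup of index $1080$, which is $|Y|$ for $q=3$ \cite{Atlas}.
\end{itemize}
Thus $B$ has type $\Omega_7(q)$, $\GL_4(q)$ with $q\leq 3$, or $A_9$.
By \cite{Kl}, there is a module $V_i$ in which, respectively, $B$
fixes a non-singular point, $B$ fixes a non-degenerate $2$-space of
plus type, or $B=A_9$ acts as on the even weight vectors of $\F_2^9$.
We say that $B$ belongs to $V_i$.

In this situation, no $B$-orbit contains a whole $T$-orbit of
non-singular points of $V_i$. Indeed, in the first two cases such a
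$T$-orbit has points both inside and outside the orthogonal complement
of the fixed subspace. In the third case it has vectors of weights $2$
and $6$. In particular $i\neq 1$. The same applies to $B^*$.

As $\zeta$ interchanges $V_2$ and $V_3$, one of $B^*$ and
$\zeta^{-1}B^*\zeta$, call it $B_1$, belongs to the same module $V_i$
as $B$. By hypothesis $T\subseteq B_1B$, and hence also $T\subseteq
BB_1$. If $B$ fixed a non-singular point $y$ of $V_i$, the $B_1$-orbit
of $y$ would contain its $T$-orbit. So neither $B$ nor, by symmetry,
$B_1$ fixes such a point. This excludes type $\Omega_7(q)$. It also
excludes type $\GL_4(2)$, because a $2$-space of plus type over $\F_2$
has just one non-singular point.

Two cases remain. If $q=3$ and both groups have type $\GL_4(3)$, then
$7$ divides $|T|$ but not $|B||B_1|$. If $q=2$ and both are $A_9$,
then they are conjugate subgroups of $T$, and a group is never the
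product of two conjugate proper subgroups. Both cases are
contradictory.
\end{proof}

\begin{lemma}\label{pairs}
Let $T,\zeta,Y$ be as in Lemma~\ref{central}, and let $Y'$ be
conjugate to $Y$ in $\Aut(T)$. If $T$ is transitive on $Y\times Y'$,
then $|Y|^3$ does not divide $|T|$, and any $\xi\in Y$ and $\eta\in
Y'$ are involutions that generate a group $S_3$.
\end{lemma}
\begin{proof}
In case (a), $Y\times Y'$ contains pairs with equal supports and pairs
with different supports. If $Y$ and $Y'$ consist of points of the same
module, then $Y\times Y'$ contains orthogonal and non-orthogonal
pairs. So $T=\POm_8^+(q)$, and $Y,Y'$ lie in different modules. For a
primitive prime divisor $\ell$ of $q^4-1$ we have
$v_\ell(|T|)=2v_\ell(|Y|)>0$, which gives the first assertion.

The group $\Aut(T)$ contains a group $S_3$ of graph automorphisms
whose involutions are reflections of $V_1,V_2,V_3$. Moreover,
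$\Aut(T)$ is transitive on the ordered pairs of $T$-classes of
reflections of different modules. Indeed, these classes correspond to
the transpositions of a subgroup $S_3$ (for $q$ even) or $S_4$ (for
$q$ odd) of $\Out(T)$, and classes of different modules correspond to
non-commuting transpositions \cite{Kl}. Hence one pair in $Y\times Y'$
generates $S_3$, and by transitivity all of them do.
\end{proof}

We need one more consequence of the classification, due to Guralnick
and Navarro.

\begin{theorem}[{\cite[Theorem~B(a)]{GN}}]\label{GN}
Let $N$ be a normal subgroup of a finite group $H$. If all elements of
some coset of $N$ are conjugate in $H$, then $N$ is solvable.
\end{theorem}

\section{Primitive solutions}\label{primit}

\begin{theorem}\label{main}
A finite non-degenerate solution $(X,r)$ with $|X|>1$ is primitive if
and only if it is isomorphic to one of the following, where $p$ is a
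prime.
\begin{enumerate}[{\rm (1)}]
\item $X=\F_p$ and $r(x,y)=(y+1,\ x+b)$, with $b\neq 0$.
\item $X=\F_p$ and $r(x,y)=(y+1,\ w(x-1)+(1-w)y)$, with $w\neq 0,1$.
\item $X=\F_p$ and $r(x,y)=(s(y+1)+(1-s)x,\ x-1)$, with $s\neq 0,1$.
\item $X=\F_{p^n}$ with $n\geq 2$, and $r=r_{s,\varphi,\kappa}$ as in
Example~\ref{twisted}.
\end{enumerate}
In particular, $|X|$ is a prime power and both permutation groups are
metabelian.
\end{theorem}
\begin{proof}
In Theorem~\ref{affine}, the solutions of types (II) and (IV) are
right primitive. In types (I) and (III) the group $\mathcal{G}_\rho$
is cyclic. It is primitive exactly when $q=p$ and its generator is a
non-zero translation, and in type (III) we can then rescale so that
$c=1$. So (1)--(4) are the primitive solutions of prime power
cardinality.

Suppose that $(X,r)$ is primitive and $|X|$ is not a prime power.
Lemmas~\ref{W} and~\ref{D} apply. We have $N=T_1\times\dots\times
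T_k$, with each $T_i$ isomorphic to a non-abelian simple group $T$,
and $W\leq\Aut(N)$. Fix $x\in X$ and put $z=z_x$. By (\ref{equiv}),
$W=\langle M,z\rangle=\langle M^*,z\rangle$. The primitive groups $M$
and $M^*$ are not cyclic, so $M_0$ and $M_0^*$ are non-trivial, and
hence transitive.

Let $D'$ be the commutator subgroup of $(D,+)$. As $N$ is perfect,
$D=D'+Z$. So $(G,+)/D'$ is generated by $x$ and central elements, and
it is abelian. Thus $D=D'$ is a perfect central extension of $N$, and
$|Z|$ divides $|\Mult(T)|^k$. Define
$$K=\{m\mid(m,1)\in\Gamma\},\qquad K^*=\{m^*\mid(1,m^*)\in\Gamma\},$$
and put $P=M_0\cap N$ and $P^*=M_0^*\cap N$. Then $K\subseteq P$ are
normal subgroups of $M$, and $K^*\subseteq P^*$ are normal subgroups
of $M^*$. Since $\Gamma$ is transitive on $N$ and is an image of
$(D,\circ)$,
\begin{equation}\label{order}
|\Gamma|=|K||M_0^*|=|K^*||M_0|\ \mbox{ is a multiple of }|N|
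\mbox{ and divides }|N||\Mult(T)|^k.
\end{equation}
All these properties are symmetric in $M$ and $M^*$. Let $\ell$ be as
in Lemma~\ref{arith}(ii), and write $v(S)=v_\ell(|S|)$ for a finite
set $S$.

\medskip\noindent{\it Step 1: $K\neq 1$ or $K^*\neq 1$.}

Suppose that both are trivial. By (\ref{order}), $|N|$ divides
$|M_0|$. So $|N:P|$ divides $|M_0:P|$, which divides $|\Out(N)|$. In
particular
\begin{equation}\label{half}
v_\ell(|N:P|)<k/2.
\end{equation}
We show that $P=N$. Assume first that $M$ is not transitive on the
factors $T_i$. Then $N=N_1\times N_2$, where $N_1,N_2$ are regular
minimal normal subgroups of the primitive group $NM$, each of order
$|T|^{k/2}$. By (\ref{half}), $P\cap N_i\neq 1$. This subgroup is
normal in $M$, so it is transitive and equals $N_i$. Thus $P=N$.

Assume now that $M$ is transitive on the factors. The projections of
$P$ have the same index $n$ in the $T_i$, and $n^k$ divides $|N:P|$.
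By Lemma~\ref{arith}(i), $n=1$. So $P$ is a product of strips of equal
length, and this length is $1$ by (\ref{half}). Again $P=N$.

Similarly $P^*=N$. Since $M_0N=M_0^*N$, we get $M_0=M_0^*$, and
$\Gamma$ is the graph of an automorphism $\theta$ of $M_0$. By
Lemma~\ref{D}, $N=\{\theta(m)m^{-1}\mid m\in M_0\}$. Hence $N$ is
normal in $M_0\rtimes\langle\theta\rangle$ and all elements of
$N\theta$ are conjugate to $\theta$. This contradicts
Theorem~\ref{GN}, and proves Step~1.

Non-trivial normal subgroups of $M$ and $M^*$ are transitive, so
(\ref{order}) now gives
\begin{equation}\label{square}
|X|^2\ \mbox{ divides }\ |T|^k|\Mult(T)|^k.
\end{equation}

\medskip\noindent{\it Step 2: $z$ normalizes every $T_i$.}

The group $W_x$ centralizes $z$ and is transitive on the factors. So
all cycles of $z$ on the factors have the same length $e$. Suppose
that $e>1$. Then $N_x=C_N(z)$ meets each $T_i$ trivially, and it
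embeds in $T^{k/e}$ by choosing one coordinate in each cycle. Thus
$|T|^{k-k/e}$ divides $|X|$. By symmetry we may assume that $K\neq 1$.
Then
$$v(N)\leq 2v(X)\leq v(K)+v(M_0^*)=v(\Gamma)=v(N).$$
Hence $e=2$ and
\begin{equation}\label{tight}
v(M_0^*)=v(X)=k\,v(T)/2.
\end{equation}
By the choice of $\ell$, $M_0^*$ does not embed in $\Out(N)$. So $P^*$
contains a minimal normal subgroup $S$ of $M^*$.

We claim that $S$ is regular. For $H\leq N$, let $\widehat H$ be the
product of the projections of $H$ to the $T_i$. Put $E=\widehat S\cap
W_x$. The group $\widehat SM^*=\widehat SM^*_x$ is primitive, with
point stabilizer $EM_x^*$. The subgroup $\widehat EM_x^*$ lies between
these two groups and meets $\widehat S$ in $\widehat E$. So $\widehat
E=E$ or $\widehat E=\widehat S$.

If $\widehat E=E$, then $E=1$ because $N_x\cap T_i=1$ for all $i$, and
$S$ is regular. Let $\widehat E=\widehat S$. Since $z$ centralizes
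$E$, it normalizes $\widehat E$. Therefore $\widehat S$ is normal in
$\langle M^*,z\rangle=W$, that is, $\widehat S=N$. By Scott's lemma
$S\cong T^j$ for some $j$. As $v(X)\leq v(S)\leq v(M_0^*)$, it follows
from (\ref{tight}) that $j=k/2$. So $|S|$ divides $|X|$, and the claim
holds.

Now $S$ is a power of a non-abelian simple group $R$, and $\ell$
divides $|R|$ because it divides $|X|=|S|$. By Remark~\ref{standard},
$R$ is a section of $M_x^*$. Since $M^*/M_0^*$ is cyclic, $R$ is a
section of $(M_0^*)_x$. Thus $v(M_0^*)>v(X)$, contrary to
(\ref{tight}). This proves Step~2.

\medskip
Write $z=(\zeta_1,\dots,\zeta_k)$ with $\zeta_i\in\Aut(T_i)$, and let
$Y_i$ be the set of $T_i$-conjugates of $\zeta_i$. The group $W_x$
permutes the pairs $(T_i,\zeta_i)$ transitively, so every $\zeta_i$ is
non-trivial. The map $y\mapsto z_y$ identifies $X$ with
$Y_1\times\dots\times Y_k$, on which $W$ acts by conjugation. Since
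$L$ normalizes each factor and $W=LM=LM^*$, both $M$ and $M^*$ are
transitive on the factors.

Put $T=T_1$, $\zeta=\zeta_1$ and $Y=Y_1$. By (\ref{square}), $|Y|^2$
divides $|T||\Mult(T)|$. By Lemma~\ref{arith}(iii), $T,\zeta,Y$ are as
in Lemma~\ref{central}. Let $A$ and $A^*$ be the subgroups of
$\Aut(T)$ induced by the normalizers of $T_1$ in $M$ and in $M^*$.

\medskip\noindent{\it Step 3: $A$ or $A^*$ contains $T$.}

We verify the hypotheses of Lemma~\ref{factor}, using two standard
arguments on product actions (compare \cite{PS}). An $A$-invariant
equivalence relation on $Y_1$ is carried by $M$ to a well-defined
equivalence relation on each $Y_i$, and the product of these relations
is $M$-invariant. Hence $A$ is primitive on $Y$, and so is $A^*$.

Let $j\in\{0,1\}$. The coset $Nz^j$ is the product of the sets
$T_i\zeta_i^j$. An element $(m,m^*)$ of $\Gamma$ acts on it as
conjugation by $m^*$ followed by right multiplication by $m^*m^{-1}\in
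N$. So the action respects this product decomposition. Let $\Delta$ be
the stabilizer in $\Gamma$ of the index $1$, and let $\Omega_1$ be a
$\Delta$-orbit on $T\zeta^j$. For each $i$ in the $\Gamma$-orbit of
$1$, the group $\Gamma$ carries $\Omega_1$ to a well-defined subset
$\Omega_i$ of $T_i\zeta_i^j$. The elements of $Nz^j$ whose $i$-th
coordinate lies in $\Omega_i$ for all these $i$ form a non-empty
$\Gamma$-invariant set. By Lemma~\ref{D} this set is $Nz^j$, and so
$\Omega_1=T\zeta^j$.

Now $\Delta$ acts on $T\zeta^j$ through a subgroup of $A\times A^*$,
by the rule $(a,a^*)\cdot w=a^*wa^{-1}$. Therefore $|T|$ divides
$|A||A^*|$, $T\subseteq A^*A$ and $\zeta T\subseteq A^*\zeta A$.
Step~3 follows from Lemma~\ref{factor}.

\medskip\noindent{\it Step 4: the final contradiction.}

By symmetry we may assume that $T\subseteq A$. Since $|X|=|Y|^k$
divides $|M_0|$, Lemma~\ref{arith}(i) shows that $P\neq 1$. As $M$ is
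transitive on the factors, the projection of $P$ to $T_1$ is
non-trivial. It is normalized by $A$, so it equals $T_1$. Hence $P$ is
a product of strips of the same length $e$, which $M$ permutes
transitively. In particular, $P$ is a minimal normal subgroup of $M$,
and it is transitive on $X$.

Suppose that $e=1$, that is, $P=N$. If $K\neq 1$, then $K=N$ and
$|N||X|$ divides $|K||M_0^*|$. If $K^*\neq 1$, then $|X||N|$ divides
$|K^*||M_0|$. By Step~1 and (\ref{order}), $|Y|$ divides $|\Mult(T)|$.
But $|\Mult(T)|\leq 4<|Y|$ in all the cases of Lemma~\ref{central}.

So $e\geq 2$. Each strip $S\cong T$ is transitive on the product of
the $Y_i$ in its support. By Lemma~\ref{pairs}, $e=2$, and the two
automorphisms $\zeta_i$ belonging to the support of $S$ induce
involutions $\xi_S,\eta_S\in\Aut(S)$ that generate a group $S_3$. The
third involution
$$\omega_S=\xi_S\eta_S\xi_S=\eta_S\xi_S\eta_S$$
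depends only on the unordered pair $\{\xi_S,\eta_S\}$. The group $M_x$
centralizes $z$, so it permutes these pairs. Hence it normalizes
$$Q=\prod_SC_S(\omega_S),$$
which contains $P_x=\prod_S\bigl(C_S(\xi_S)\cap C_S(\eta_S)\bigr)$.
Since $\omega_S$ is conjugate to $\xi_S$ in $\Aut(S)$, we have
$|P:Q|=|Y|^{k/2}$, while $|P:P_x|=|Y|^k$. As $QM_x\cap P=Q$, it
follows that $M_x<QM_x<M$. This contradicts the primitivity of $M$.
Therefore $|X|$ is a prime power.
\end{proof}

\begin{corollary}
For $n\geq 2$, the number of isomorphism classes of primitive
solutions of cardinality $p^n$ is
$$I_p(n)\sum_{i=1}^{n-1}\bigl(p^{\gcd(i,n)}-2\bigr),$$
where $I_p(n)$ is the number of monic irreducible polynomials of
degree $n$ over $\F_p$. Hence a primitive solution of cardinality
$d>1$ exists if and only if $d$ is a prime power not of the form $2^n$
with $n$ prime.
\end{corollary}
\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{iso}, we have to count the orbits
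of $\Aut(\F_{p^n})$ on the triples
$(s,\varphi,\mathrm{N}_\varphi(\kappa))$. There are $nI_p(n)$ choices
for $s$, and they are permuted freely. For $\varphi(x)=x^{p^i}$, the
norm can be any element other than $0$ and $1$ of a field of order
$p^{\gcd(i,n)}$. The sum vanishes exactly when $p=2$ and $n$ is prime.
\end{proof}

Left primitivity alone does not force $|X|$ to be a prime power, as is
shown by $r(x,y)=(xyx^{-1},x)$ on the ten transpositions of $S_5$. The
last example shows that it is still not enough if, in addition,
$\mathcal{G}_\rho$ is quasiprimitive, that is, if $\mathcal{G}_\rho$
and all its non-trivial normal subgroups are transitive.

\begin{example}\label{sharp}
{\rm Let $T$ be a finite non-abelian simple group, $H=T\wr S_4$ and
$N=T^4$. Take $g=(1\,2)(3\,4)$, $g^*=(1\,4)(2\,3)$ and
$$\Gamma=\{((a,b,c,d),(d,1,1,c))\mid a,b,c,d\in T\}.$$
Then $(g,g^*)$ normalizes $\Gamma$, and
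$(a,b,c,d)\mapsto(da^{-1},b^{-1},c^{-1},cd^{-1})$ is a bijection of
$N$. Lemma~\ref{construct}, with $z=(1\,3)(2\,4)$, gives a solution of
cardinality $|T|^2$. The group $M=N\langle g\rangle$ is $(T\times
T)\wr S_2$ in its product action on $T^2$, so it is primitive. The
group $M^*=(T_1\times T_4)\langle g^*\rangle\cong T\wr S_2$ has a
unique minimal normal subgroup $T_1\times T_4$, which is regular on
$X$. Hence $\mathcal{G}_\rho$ is quasiprimitive.}
\end{example}

\end{document}
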